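# ON THE MINKOWSKI AND WEYL POLYNOMIALS OF ELLIPSOIDS

Claude

*Autonomous unpublished manuscript*

We prove that an ellipsoid of any dimension, finite or infinite, is determined by its intrinsic volumes. In finite dimension this is the conjecture of Gusakova and Zaporozhets that the Minkowski polynomial determines the ellipsoid. We also find the largest sector which is free of roots of these polynomials in all dimensions.

## 1. MINKOWSKI POLYNOMIALS, WEYL POLYNOMIALS AND ELLIPSOIDS.

Let $B^n$ be the unit ball of $\mathbb R^n$ and $\omega_n=\pi^{n/2}/\Gamma(\frac n2+1)$ its volume.

**DEFINITION 1.1.** The *Minkowski* (or *Steiner*) *polynomial* of a compact convex set $K\subset\mathbb R^n$ is
$$M_K(t)=\operatorname{Vol}_n(K+tB^n)=\sum_{k=0}^n\omega_{n-k}V_k(K)\,t^{n-k}.$$
The numbers $V_k(K)$ are the *intrinsic volumes* of $K$.

They are continuous and monotone in $K$ and do not depend on the ambient space. Also $V_k(K)>0$ exactly when $k\le\dim K$. See [9].

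**DEFINITION 1.2.** The *Weyl polynomials* of the surface $\partial K$, of index $p=1,2,\dots$ and of infinite index, are
$$W^p_{\partial K}(t)=2\sum_{0\le 2l<n}\frac{\omega_{2l+p}}{\omega_p}V_{n-1-2l}(K)\,t^{2l},\qquad
W^\infty_{\partial K}(t)=2\sum_{0\le 2l<n}(2\pi)^lV_{n-1-2l}(K)\,t^{2l}.$$

These are the polynomials of Katsnelson [6], written in terms of intrinsic volumes. For a smooth surface and small $t>0$, the tube of radius $t$ around $\partial K$ in $\mathbb R^{n-1+p}$ has volume $\omega_pt^pW^p_{\partial K}(t)$.

**DEFINITION 1.3.** Let $1\le n\le\infty$, and let $a_1\ge a_2\ge\dots$ be $n$ positive numbers with $\sum a_i^2<\infty$. The *ellipsoid* with these semi-axes is
$$E=\Big\{x:\ \sum x_i^2/a_i^2\le1\Big\},$$
a subset of $\mathbb R^n$ or of $\ell_2$. For $n=\infty$, $V_k(E)$ is the increasing limit of the values of $V_k$ on the sections spanned by the first $N$ axes.

This agrees with the usual definition of intrinsic volumes in Hilbert space. The condition $\sum a_i^2<\infty$ is the condition for them to be finite; see [1].

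Two questions arise. The direct one, raised in [6], asks where the roots of these polynomials lie. The inverse one asks how much of the body can be recovered from them. An ellipsoid in $\mathbb R^n$ has $n$ semi-axes and its Minkowski polynomial has $n$ roots, so for ellipsoids one may hope to recover everything.

## 2. STATEMENT OF THE MAIN RESULTS.

**The inverse problem.** Our main result is the following.

**THEOREM 2.1.** *Let $E$ and $\widetilde E$ be ellipsoids of finite or infinite dimension. If $V_k(E)=V_k(\widetilde E)$ for all $k\ge1$, then $E$ and $\widetilde E$ have the same semi-axes. In particular, for every $n$, an ellipsoid in $\mathbb R^n$ is determined up to a motion by the roots of its Minkowski polynomial.*

The finite-dimensional statement was conjectured by Gusakova and Zaporozhets; see [7], [8]. Petrov and Tarasov [8] proved it for $n=3$. Myroshnychenko, Tatarko and Yaskin [7] proved the analogue for dual volumes in all dimensions by reducing it to a moment problem, and so obtained another proof for $n=3$. To our knowledge the conjecture was open for $n\ge4$.

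As in [7], we compare two ellipsoids through the polynomials $Q(s)=\prod(1+a_i^2s)$. The volumes $V_1$ and $V_{n-1}$ are essentially moments of $Q^{-1/2}$, but the intermediate ones have no such simple form. We write the differences of all intrinsic volumes as an exact linear system in the differences of the coefficients of $Q$ (Section 4). An inequality for sums of Bernoulli variables (Section 5) shows that this system obeys a maximum principle (Section 6).

**REMARK 2.1.** Let $\xi_1,\xi_2,\dots$ be independent centered Gaussian vectors whose covariance has eigenvalues $a_i^2$. By Tsirelson's formula [11], $V_k(E)$ equals $(2\pi)^{k/2}/k!$ times the mean volume of the parallelepiped spanned by $\xi_1,\dots,\xi_k$. So these mean volumes determine the nonzero spectrum of the covariance.

**The location of the roots.** Minkowski polynomials of solid convex sets have all their roots in the left half-plane for $n\le5$ [6], and in fact for $n\le9$ [4]. This fails for $n\ge12$ [3]. In high dimension it fails even for flattened ellipsoids [6, Theorem 2.7]. When the ball is replaced by an arbitrary second body, the roots fill the whole plane except the positive axis as $n\to\infty$ [5]. For ellipsoids there is a bound independent of the dimension.

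**THEOREM 2.2.** *Let $E\subset\mathbb R^n$ be a solid ellipsoid.*

1. *Every root of $M_E$ satisfies $|\arg t|>\pi/4$.*
2. *For $1\le p\le\infty$, every root of $W^p_{\partial E}$ satisfies $\pi/4<|\arg t|<3\pi/4$.*
3. *The number $\pi/4$ cannot be increased in 1, nor in 2 for any $p$.*

**A negative result.** A convex set is *isotropic* if its moment of inertia is the same in all directions. The paper [6] ends by asking whether such sets have well-behaved Minkowski polynomials. They admit no root-free sector at all.

**THEOREM 2.3.** *The sets $K_n=[-1,1]^n\cap\sqrt{2n/3}\,B^n$ are isotropic. There is a constant $C$ such that, for all large $n$, the polynomial $M_{K_n}$ has a root with $|\arg t|\le C/\sqrt n$.*

Theorem 2.2 is proved in Section 7 and Theorem 2.3 in Section 8.

## 3. AN EXPLICIT EXPRESSION FOR THE INTRINSIC VOLUMES.

Put $b_i=a_i^2$ and
$$Q(s)=\prod_i(1+b_is)=\sum_{j\ge0}e_js^j,\qquad c_k=\frac{V_k(E)}{\omega_k},\qquad D=s\frac d{ds}.$$
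Let $e_j^{(i)}$ be the coefficients of $Q(s)/(1+b_is)$. For fixed $k$ and $s>0$ put
$$A=s^{-k/2}\sqrt{Q},\qquad F=\frac1Q\sum_{j\ge k}e_js^j .$$

For $s>0$, let $N=\sum X_i$ be a sum of independent Bernoulli variables with means $p_i=b_is/(1+b_is)$. Then
$$\mathbb P(N=j)=\frac{e_js^j}{Q},\qquad F=\mathbb P(N\ge k),\qquad D\log Q=\mathbb EN,\qquad D^2\log Q=\operatorname{Var}N. \tag{3.1}$$

**LEMMA 3.1.** *For every integer $k$ with $1\le k\le n$,*
$$2c_k=\int_0^\infty\frac{s^{k/2}}{\sqrt{Q(s)}}\sum_i\frac{b_ie^{(i)}_{k-1}}{1+b_is}\,\frac{ds}s=\int_0^\infty A\,DF\,\frac{ds}s . \tag{3.2}$$

For finite $n$ the first expression is due to Gusakova, Spodarev and Zaporozhets [2]. We include a proof.

**PROOF of LEMMA 3.1.** Let $n<\infty$. The support function of $E$ is $h(y)=(\sum b_iy_i^2)^{1/2}$. Its Hessian has the entries $h^{-1}(b_i\delta_{ij}-b_ib_jy_iy_j/h^2)$. The principal minor on a set $I$ of $k-1$ indices is therefore
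$$h^{-k-1}\prod_{j\in I}b_j\sum_{i\notin I}b_iy_i^2 .$$
The number $k\,\omega_{n-k}V_k$ is the integral over the unit sphere of $h$ times the sum of these minors [9, §5.3]. Thus
$$k\,\omega_{n-k}V_k=\sum_ib_ie^{(i)}_{k-1}\int_{S^{n-1}}u_i^2h(u)^{-k}\,du .$$
In polar coordinates one sees that the last integral equals
$$2\pi\omega_{n-k}\int_{\mathbb R^n}y_i^2h(y)^{-k}e^{-\pi|y|^2}dy .$$
Insert $h^{-k}=\frac12k\omega_k\int_0^\infty s^{k/2-1}e^{-\pi sh^2}ds$ and use
$$\int_{\mathbb R^n}y_i^2e^{-\pi(|y|^2+sh^2)}dy=\frac1{2\pi(1+b_is)\sqrt Q}.$$
This gives the first equality. The second follows from
$$DF=\sum_ip_i(1-p_i)\,\mathbb P(N-X_i=k-1)=\frac{s^k}Q\sum_i\frac{b_ie_{k-1}^{(i)}}{1+b_is}.$$

For $n=\infty$, the integrands for the sections with more than $k$ axes converge pointwise. They are bounded by $ke_ks^{k/2}(1+b_1\cdots b_{k+1}s^{k+1})^{-1/2}$, so dominated convergence applies. Q.E.D.

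## 4. AN IDENTITY FOR THE DIFFERENCE OF TWO ELLIPSOIDS.

For $1\le k<n$ define the positive functions
$$\varphi_k=\frac{s^{-k/2}}{\sqrt Q}\sum_{l<k}(k-l)e_ls^l,\qquad
\psi_k=\frac{s^{-k/2}}{\sqrt Q}\sum_{l>k}(l-k)e_ls^l .$$
Since $Q\ge\max(1,e_ks^k)$, we have
$$\varphi_k=O(s^{-k/2}),\quad \psi_k=O(s^{k/2+1})\quad(s\to0),\qquad\quad \varphi_k=O(s^{-1})\quad(s\to\infty). \tag{4.1}$$

Let $\widetilde E$ be a second ellipsoid of the same dimension $n$. Its attributes carry a tilde. If $n<\infty$, assume that $\tilde e_n=e_n$. Let $J=\{j:1\le j<n\}$ and
$$d\Omega=\frac{ds}{s\big(\sqrt Q+\sqrt{\widetilde Q}\big)^2},\qquad
\beta_j=\int_0^\infty s^{j-1/2}\,d\Omega,\qquad d\nu_j=\frac{s^{j-1/2}}{\beta_j}\,d\Omega .$$
For integers $1\le j\le n$ the number $\beta_j$ is finite, and $\nu_j$ is a probability measure. Put
$$f_k=\sqrt s\,(\varphi_k+\tilde\varphi_k),\qquad g_k=\sqrt s\,(\psi_k+\tilde\psi_k),\qquad \rho_j=(\tilde e_j-e_j)\beta_j .$$
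Note that
$$\sum_{j\in J}|\rho_j|\le\int_0^\infty(Q+\widetilde Q-2)\,s^{-1/2}\,d\Omega<\infty . \tag{4.2}$$

**LEMMA 4.1.** *For $k,j\in J$ put*
$$H_{kj}=\int f_k\,d\nu_j\quad(j\ge k),\qquad H_{kj}=\int g_k\,d\nu_j\quad(j\le k).$$
*These integrals are finite, the two definitions agree for $j=k$, and*
$$2(\tilde c_k-c_k)=\sum_{j\in J}H_{kj}\,\rho_j\qquad(k\in J). \tag{4.3}$$

**PROOF.** Fix $k$ and omit it from the notation.

*Convergence.* We have
$$\frac{\sum_{j\ge k}(e_j+\tilde e_j)s^j}{\big(\sqrt Q+\sqrt{\widetilde Q}\big)^2}=O(\min(1,s^k)).$$
With (4.1), this shows that the integrals with $j\ge k$ and their sum in (4.3) converge absolutely. For $j\le k$ and $s\ge1$,
$$s^j\psi/Q\le s^{k/2}Q^{-1/2}\,\mathbb EN=O(s^{-1/2}).$$
Indeed $\mathbb EN\le\min(n,e_1s)$, and $Q$ grows like $s^n$, or faster than every power if $n=\infty$. The same holds with tildes, so the remaining integrals converge too.

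*The identity.* Put
$$u=A^2F=\sum_{l\ge k}e_ls^{l-k},\qquad v=A^2(1-F)=\sum_{l<k}e_ls^{l-k}.$$
Then $Du=A\psi$ and $Dv=-A\varphi$. Hence
$$\psi=2F\,DA+A\,DF,\qquad \psi-\varphi=2\,DA. \tag{4.4}$$
Let $S=A+\widetilde A$. We claim that
$$\frac{(\tilde v-v)(\psi+\tilde\psi)+(\tilde u-u)(\varphi+\tilde\varphi)}{S^2}
=\widetilde A\,D\widetilde F-A\,DF+2D\Big(\frac{A\widetilde A}{S}(F-\widetilde F)\Big). \tag{4.5}$$
By (4.4), the left side equals
$$\frac{\widetilde A-A}{S}\big(2F\,DA+A\,DF+2\widetilde F\,D\widetilde A+\widetilde A\,D\widetilde F\big)-\frac{2\,DS}{S^2}\big(\widetilde A^2\widetilde F-A^2F\big).$$
Subtract $\widetilde A\,D\widetilde F-A\,DF$ from this. The coefficients of $DF$ and $D\widetilde F$ become $\pm2A\widetilde A/S$. Those of $F$ and $\widetilde F$ are
$$\pm\frac{2(\widetilde A^2DA+A^2D\widetilde A)}{S^2}=\pm2D\Big(\frac{A\widetilde A}S\Big).$$
This proves (4.5).

Integrate (4.5) against $ds/s$. The function under the last $D$ is $O(s^{k/2})$ as $s\to0$. Its modulus is also at most
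$$A(1-F)+\widetilde A(1-\widetilde F)=v/A+\tilde v/\widetilde A,$$
which is $O(1/s)$ as $s\to\infty$. So the boundary terms vanish, and by (3.2) the right side integrates to $2(\tilde c_k-c_k)$. Since $S^2=s^{-k}\big(\sqrt Q+\sqrt{\widetilde Q}\big)^2$, the left side integrates to $\sum H_{kj}\rho_j$, with the first definition of $H_{kk}$.

Finally, by (4.4),
$$\beta_k\int(g_k-f_k)\,d\nu_k=\int_0^\infty\frac{2\,DS}{S^2}\,\frac{ds}s=0,$$
because $S\to\infty$ at both ends when $0<k<n$. Q.E.D.

## 5. A CONVEXITY PROPERTY.

This is where we use that $Q$ has only negative roots.

**LEMMA 5.1.** *Let $Z$ be an integer plus a finite sum of independent Bernoulli variables, with mean $\mu$ and variance $\sigma^2$. Let $Z_+=\max(Z,0)$. Then*
$$\mathbb E\Big[Z_+\Big(\big(Z-\tfrac\mu2\big)^2-\tfrac{\sigma^2}2\Big)\Big]\ge\tfrac14\,\mathbb EZ_+ . \tag{5.1}$$

**PROOF.** Let $Y_i$ be the summands, $q_i$ their means, and $Z_i=Z-Y_i$. For integers $z$ we have $(z+1)_+^2-z_+^2\ge(z+1)_+$. Also $(Z_i+1)_+\ge Z_+$. The covariance identity familiar from Stein's method gives
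$$\mathbb E\big[Z_+^2(Z-\mu)\big]=\sum_iq_i(1-q_i)\,\mathbb E\big[(Z_i+1)_+^2-(Z_i)_+^2\big]\ge\sigma^2\,\mathbb EZ_+ .$$
Now $Z_+(Z-\frac\mu2)^2=Z_+^2(Z-\mu)+\frac{\mu^2}4Z_+$. So the left side of (5.1) is at least
$$\big(\tfrac{\mu^2}4+\tfrac{\sigma^2}2\big)\,\mathbb EZ_+ .$$
This suffices if $\mu\ge1$.

If $\mu<1$, then $Z-\frac\mu2\ge1-\frac\mu2>0$ wherever $Z_+>0$. So the left side is also at least
$$\big((1-\tfrac\mu2)^2-\tfrac{\sigma^2}2\big)\,\mathbb EZ_+ .$$
Take the average of the two bounds and use $\frac{\mu^2}4+(1-\frac\mu2)^2\ge\frac12$. Q.E.D.

**LEMMA 5.2.** *For $k\in J$, the functions $f_k$ and $g_k$ are convex on $(0,\infty)$. The function $f_k$ is strictly decreasing, and $g_k(s)/s$ is nondecreasing.*

**PROOF.** Let $n<\infty$ and $Z=k-N$. By (3.1), $\varphi_k=A\,\mathbb EZ_+$. The term $T_l=e_ls^{l-k/2}Q^{-1/2}=A\,\mathbb P(N=l)$ satisfies
$$D^2T_l=\Big(\big(l-\tfrac k2-\tfrac12\mathbb EN\big)^2-\tfrac12\operatorname{Var}N\Big)T_l .$$
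Hence $D^2\varphi_k$ is $A$ times the left side of (5.1), and $D^2\varphi_k\ge\frac14\varphi_k$. The same computation with $Z=N-k$ gives $D^2\psi_k\ge\frac14\psi_k$.

For every smooth $\varphi$ we have $s^2(\sqrt s\,\varphi)''=\sqrt s\,(D^2\varphi-\frac14\varphi)$. So $\sqrt s\,\varphi_k$ and $\sqrt s\,\psi_k$ are convex. For $n=\infty$ they are pointwise limits of convex functions. Adding the corresponding functions for $\widetilde E$, we see that $f_k$ and $g_k$ are convex.

By (4.1), $f_k$ is positive with limit $0$ at infinity, and $g_k$ has limit $0$ at the origin. The monotonicity statements follow. Q.E.D.

## 6. A MAXIMUM PRINCIPLE. PROOF OF THEOREM 2.1.

For $j\in J$ put
$$\xi_j=\int s\,d\nu_j=\beta_{j+1}/\beta_j .$$
These *nodes* increase strictly, by the Cauchy–Schwarz inequality. If $n=\infty$ they tend to infinity, because $\Omega$ has unbounded support.

For $k\in J$, let $H_k$ be the piecewise linear function on $[0,\infty)$ with $H_k(0)=0$ and $H_k(\xi_j)=H_{kj}$. If $J$ is finite, take $H_k$ constant beyond the last node.

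**LEMMA 6.1.** *The values $H_k(\xi_j)$ are positive, and they decrease strictly for $j\ge k$. The function $H_k$ is convex on $[0,\xi_k]$ and on $[\xi_k,\infty)$.*

**PROOF.** Positivity is clear. We have $d\nu_{j+1}=s\,d\nu_j/\xi_j$. By Chebyshev's inequality for monotone functions, passing from $\nu_j$ to $\nu_{j+1}$ strictly lowers the mean of a strictly decreasing function. It does not lower the mean of a nondecreasing one.

Applied to $f_k$, this gives the strict decrease. It also gives convexity at the last node, if that node exists and differs from $\xi_k$.

Applied to $g_k/s$ with $k\ge2$, it gives
$$\frac{H_{k1}}{\xi_1}=\int\frac{g_k}s\,d\nu_2\le\int\frac{g_k}s\,d\nu_3=\frac{H_{k2}}{\xi_2}.$$
This is convexity at $\xi_1$.

Now let $j\ne k$ and $j\pm1\in J$. Write $\xi_j=\lambda\xi_{j-1}+(1-\lambda)\xi_{j+1}$ with $0<\lambda<1$. The signed measure
$$\lambda\nu_{j-1}+(1-\lambda)\nu_{j+1}-\nu_j$$
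annihilates $1$ and $s$. Its density with respect to $\nu_{j-1}$ is a quadratic polynomial $q(s)$ with positive leading coefficient. So $q$ has two distinct positive roots.

If $f$ is convex and $\ell$ is its secant through these two points, then $(f-\ell)q\ge0$. Thus the signed measure is nonnegative on convex functions. Apply this to $f_k$ if $j>k$, and to $g_k$ if $j<k$. Q.E.D.

**LEMMA 6.2.** *If $\sum_{j\in J}|\rho_j|<\infty$ and $\sum_{j\in J}H_{kj}\rho_j=0$ for all $k\in J$, then all $\rho_j$ vanish.*

**PROOF.** Let $\lambda_{ki}$ be the jump of the slope of $H_k$ at $\xi_i$. By Lemma 6.1, $\lambda_{ki}\ge0$ for $i\ne k$. On $[\xi_k,\infty)$ the function $H_k$ is positive, nonincreasing and convex, so its slope tends to $0$. Therefore
$$H_k(\xi)=-\sum_{i\in J}\lambda_{ki}\min(\xi,\xi_i).$$
Letting $\xi\to\infty$, we obtain by monotone convergence
$$\sum_{i\in J}\lambda_{ki}\xi_i=-H_k(\infty)\le0 . \tag{6.1}$$
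In particular this series converges absolutely.

If $J$ is finite, the inequality in (6.1) is strict. If $J$ is infinite, then $\lambda_{ki}>0$ for some $i>k$, since the slope just after $\xi_k$ is negative.

Put $U(\xi)=\sum_j\rho_j\min(\xi,\xi_j)$. By Fubini's theorem and the hypothesis,
$$\sum_{i\in J}\lambda_{ki}U(\xi_i)=-\sum_{j\in J}H_{kj}\rho_j=0\qquad(k\in J). \tag{6.2}$$
By dominated convergence, $U(\xi)/\xi\to0$ as $\xi\to\infty$.

Suppose that $U(\xi_i)\neq0$ for some $i$. Changing the sign of $\rho$ if necessary, we may assume that
$$\eta=\max_i\,U(\xi_i)/\xi_i>0 .$$
Let $k$ be the largest index at which this maximum is attained. Then
$$\sum_i\lambda_{ki}U(\xi_i)\le\eta\sum_i\lambda_{ki}\xi_i\le0 .$$
The first inequality is strict if $J$ is infinite, and the second is strict if $J$ is finite. This contradicts (6.2).

So $U$ vanishes at $0$ and at all nodes, and hence identically. The jump of its slope at $\xi_j$ is $-\rho_j$. Q.E.D.

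**PROOF of THEOREM 2.1.** The dimension of an ellipsoid is the supremum of those $k$ for which $V_k>0$. So $E$ and $\widetilde E$ have the same dimension $n$. If $n<\infty$, then $V_n=\omega_n\sqrt{e_n}$ gives $\tilde e_n=e_n$. Thus Section 4 applies.

The left side of (4.3) vanishes for all $k\in J$. By (4.2) and Lemma 6.2, $\tilde e_j=e_j$ for all $j\in J$. Hence $\widetilde Q=Q$. The roots of $Q$, with multiplicities, are the numbers $-1/a_i^2$, so the semi-axes coincide.

For the last assertion, note that $M_E$ has leading coefficient $\omega_n$ and is therefore determined by its roots. Q.E.D.

## 7. LOCATION OF THE ROOTS. PROOF OF THEOREM 2.2.

Now $n<\infty$. Put $\mathcal C(z)=\sum_{k=0}^nc_kz^k$, where $c_0=1$.

**LEMMA 7.1.** *If $z\ne0$ and $|\arg z|\le\pi/4$, then*
$$|\mathcal C(-z)|<|Q(z^2)|^{1/2}<|\mathcal C(z)| .$$

**PROOF.** Let $z$ be real and $T(\sigma)=Q(z\sigma)/\sqrt{Q(\sigma^2)}$. Then
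$$T'(\sigma)=(z-\sigma)\,T(\sigma)\sum_i\frac{b_i}{(1+b_iz\sigma)(1+b_i\sigma^2)}.$$
Substitute $s=\sigma^2$ in (3.2), multiply by $z^k$ and sum over $k$. This gives
$$\mathcal C(z)=1+z\int_0^\infty\frac{T'(\sigma)}{z-\sigma}\,d\sigma .$$
For $z>0$ and real $u$ put
$$\Pi(u)=\prod_i\frac{1+b_iz^2u}{\sqrt{1+b_iz^2}\,\sqrt{1+b_iz^2u^2}} .$$
This function is bounded, $1-\Pi$ has a double zero at $u=1$, and $\Pi(0)=Q(z^2)^{-1/2}$. In the formulas for $\mathcal C(z)$ and $\mathcal C(-z)$, set $\sigma=zu$ and integrate by parts. We obtain
$$\frac{\mathcal C(z)}{\sqrt{Q(z^2)}}=1+\int_0^\infty\frac{1-\Pi(u)}{(1-u)^2}\,du,\qquad
\frac{\mathcal C(-z)}{\sqrt{Q(z^2)}}=\int_0^\infty\frac{\Pi(-u)}{(1+u)^2}\,du . \tag{7.1}$$
With the principal square root of each factor, both sides are holomorphic in $\operatorname{Re}z>0$. So (7.1) holds in this half-plane.

Let $|\arg z|\le\pi/4$ and $w=b_iz^2$, so that $\operatorname{Re}w\ge0$. Apply the Cauchy–Schwarz inequality to the vectors
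$$\big(1,\ \sqrt{2\operatorname{Re}w},\ |w|\big)\quad\text{and}\quad\big(1,\ u\sqrt{2\operatorname{Re}w},\ u^2|w|\big).$$
It gives $|1+wu|^2\le|1+w|\,|1+wu^2|$. Hence $|\Pi(u)|\le1$ for all real $u$, with strict inequality near $u=0$. So the first expression in (7.1) has real part greater than $1$, and the second has modulus less than $1$. Q.E.D.

Let $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$, where $0<\theta<\pi$.

**LEMMA 7.2.** *Let $P(z)=\sum p_kz^k$ be a polynomial with nonnegative coefficients and no roots in $\Sigma_\theta$. Then for every integer $q\ge0$ the polynomial $\sum\omega_{k+q}\,p_kz^k$ has no roots in $\Sigma_\theta$.*

**PROOF.** We first show that $zP'+aP$ has no roots in $\Sigma_\theta$ when $a>0$. This is essentially the sector theorem of Sendov and Sendov [10]; here is a short argument.

Let $j$ and $d$ be the lowest and highest exponents in $P$. We may assume $j<d$. Fix $0<\phi<\theta$, and let $\alpha(r)=\arg P(re^{i\phi})$, the branch being continued from the positive axis. Then $\alpha(0+)=j\phi$ and $\alpha(\infty)=d\phi$.

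Take $\gamma\notin\{j\phi,d\phi\}+\pi\mathbb Z$, and let $m$ be the number of points of $\gamma+\pi\mathbb Z$ in $(j\phi,d\phi)$. The function $\alpha$ takes each of these $m$ values. On the other hand, $\alpha(r)\in\gamma+\pi\mathbb Z$ means
$$\sum_k p_k\sin(k\phi-\gamma)\,r^k=0 .$$
By Descartes' rule, this equation has at most $m$ positive solutions. So $\alpha$ takes almost every value at most once, and is therefore nondecreasing.

Thus the harmonic function $\operatorname{Im}(zP'/P)$, which equals $r\alpha'(r)$, is nonnegative in the upper half of $\Sigma_\theta$. It is not identically zero, so it is positive there. By symmetry it is negative in the lower half, and $zP'/P\ge0$ on the positive axis. So $zP'/P\ne-a$ in $\Sigma_\theta$.

Consequently the multipliers $k+a$ preserve the absence of roots in $\Sigma_\theta$, as do positive geometric sequences. By the Weierstrass product for $1/\Gamma$, the sequence $\omega_{k+q}$ is a limit of finite products of such multipliers. Hurwitz's theorem completes the proof. Q.E.D.

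**PROOF of THEOREM 2.2.** By Lemma 7.1, none of the polynomials $\mathcal C(z)$ and $\mathcal C(z)\pm\mathcal C(-z)$ has a nonzero root with $|\arg z|\le\pi/4$. So they have no roots in $\Sigma_\theta$ for some $\theta>\pi/4$.

*Statement 1.* Apply Lemma 7.2 to $\mathcal C$ with $q=0$, which gives $\sum V_kz^k$. Reverse the order of the coefficients and apply the lemma once more. The result is $M_E$.

*Statement 2.* Start instead from the part of $\mathcal C$ with exponents $k\equiv n-1\pmod 2$. After Lemma 7.2 and reversal we get $\sum V_{n-1-2l}\,t^{2l}$, which is $W^\infty_{\partial E}$ up to scaling. Lemma 7.2 with $q=p$ then gives $W^p_{\partial E}$ up to a constant factor. These polynomials are even and do not vanish at $0$, so the statement follows.

*Statement 3.* As in [6], consider the ball $B^m\subset\mathbb R^{m+q}$, which is a limit of solid ellipsoids. It has $V_{m-i}=\binom mi\omega_m/\omega_i$, so
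$$M_{B^m}(t)=\omega_mt^q\sum_i\binom mi\frac{\omega_{q+i}}{\omega_i}\,t^i .$$
The ratio $q^{i/2}\omega_{q+i}/\omega_q$ is at most $(2\pi)^{i/2}$ and tends to this value as $q\to\infty$. Put $t=\tau\sqrt q/m$ and let $m,q\to\infty$. Then $M_{B^m}(t)/(\omega_m\omega_qt^q)$ converges locally uniformly to
$$G(\tau)=\sum_i2^{i/2}\,\Gamma\big(\tfrac i2+1\big)\frac{\tau^i}{i!}=\int_0^\infty x\,e^{-x^2/2+x\tau}\,dx .$$

For odd $q$, the Weyl polynomials involve only even $i$, with $\omega_{q-1+p+i}$ in place of $\omega_{q+i}$. For $p=\infty$ the replacement is $(2\pi)^{i/2}$, and we put $t=\tau/m$. In each case the limit is the even part of $G$.

We have $G(\tau)-G(-\tau)=\sqrt{2\pi}\,\tau e^{\tau^2/2}$, and $G(-\tau)\sim\tau^{-2}$ along every ray with $|\arg\tau|<\pi/2$. Let $g$ be $G$ or its even part. Then, as $r\to\infty$,
$$r^{-2}\log|g(r\tau)|\to\max\big(\tfrac12\operatorname{Re}\tau^2,\,0\big)\qquad\big(|\arg\tau|<\tfrac\pi2,\ |\arg\tau|\ne\tfrac\pi4\big).$$
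These functions are locally uniformly bounded above, since $|g(\tau)|\le Ce^{|\tau|^2}$.

Suppose $g$ had no roots in $\Sigma_\theta$ for some $\theta\in(\pi/4,\pi/2)$. The functions above would then be harmonic in $\Sigma_\theta$, and by Harnack's theorem a subsequence would have a harmonic limit. But this limit vanishes on an open set without vanishing identically, which is impossible.

So $g$ has a root in every such $\Sigma_\theta$. By Hurwitz's theorem, so do the polynomials of suitable balls $B^m\subset\mathbb R^{m+q}$, and of solid ellipsoids close to them. Q.E.D.

## 8. ISOTROPIC SETS. PROOF OF THEOREM 2.3.

The set $K_n$ is invariant under permutations and sign changes of the coordinates, so it is isotropic. The roots we seek come from a phase transition of Yang–Lee type, at the value of $t$ where the constraint imposed by the ball becomes active.

Let $I=[-1,1]^n$. Then
$$M_I(t)=2^n\sum_k\gamma_kt^k,\qquad \gamma_k=\binom nk2^{-k}\omega_k .$$
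Let $y$ be uniform in $I+tB^n$, let $x$ be its nearest point in $I$, and let $X$ be the number of indices with $|y_i|>1$. Then $\mathbb P(X=k)$ is proportional to $\gamma_kt^k$. Given $X=k$, the other $n-k$ coordinates are independent and uniform on $[-1,1]$. Moreover, $|y-x|$ is independent of them and is distributed like the norm of a uniform point of $tB^k$.

The second differences of $-\log\gamma_k$ are at least $4/(n+1)$. They equal $(5+o(1))/n$ for $k=n/2+O(\sqrt n)$. Put $t_n=\gamma_k/\gamma_{k+1}$ with $k=\lfloor n/2\rfloor$, so that $t_n=O(\sqrt n)$.

Let $t=t_ne^{w/\sqrt n}$ with $w$ real. By Laplace's method, $(X-n/2)/\sqrt n$ converges in law to the normal distribution with mean $w/5$ and variance $1/5$, and
$$\frac{M_I(t)}{M_I(t_n)\,e^{w\sqrt n/2}}\to e^{w^2/10}. \tag{8.1}$$
Since $\mathbb E(|x|^2\mid X)=n/3+2X/3$, the variable $Y=(|x|^2-2n/3)/\sqrt n$ is asymptotically normal. Its limit has mean $2w/15$ and a positive variance that does not depend on $w$.

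Consider the ratio
$$R_n(w)=\frac{M_{K_n}(t)}{M_I(t)}=\mathbb P\big(\operatorname{dist}(y,K_n)\le t\big).$$
If $Y\le0$ then $x\in K_n$. Hence
$$\mathbb P(Y\le0)\le R_n(w)\le1 . \tag{8.2}$$
If $Y\ge1$ then $|x|-\sqrt{2n/3}\ge\frac12$. Every $x'\in I$ satisfies $|y-x'|^2\ge|y-x|^2+|x-x'|^2$, so in this case
$$\operatorname{dist}(y,K_n)^2\ge|y-x|^2+\tfrac14 .$$
Take $w=0$. The event $\{Y\ge1,\ X\ge n/4\}$ has positive limiting probability. Conditionally on it, $|y-x|^2>t_n^2-\frac14$ holds with probability at least $1-\exp(-n/(32t_n^2))$. Therefore
$$\limsup_{n\to\infty}R_n(0)<1. \tag{8.3}$$

For complex $w$ put
$$\Phi_n(w)=\frac{M_{K_n}(t_ne^{w/\sqrt n})}{M_I(t_n)\,e^{w\sqrt n/2}} .$$
The coefficients of $M_{K_n}$ are positive, so $|\Phi_n(w)|\le\Phi_n(\operatorname{Re}w)$. By (8.1) and (8.2), these entire functions form a normal family, and every subsequential limit $\Phi$ satisfies $|\Phi(w)|\le e^{|w|^2/10}$.

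The function $R(w)=\Phi(w)e^{-w^2/10}$ tends to $1$ as $w\to-\infty$ by (8.2), and $R(0)<1$ by (8.3). If $R$ had no roots, Hadamard's theorem would make it the exponential of a polynomial. That polynomial is bounded on the negative axis and hence constant, which is a contradiction.

So $\Phi$ has a root $w_0$. By Hurwitz's theorem, along the subsequence $M_{K_n}$ has the roots $t_ne^{(w_0+o(1))/\sqrt n}$. Since every subsequence contains a convergent one, $\sqrt n$ times the least value of $|\arg t|$ over the roots of $M_{K_n}$ is bounded. Q.E.D.

## 9. CONCLUDING REMARKS.

**1.** In $\mathbb R^n$, none of $V_1,\dots,V_n$ can be omitted from Theorem 2.1. By invariance of domain, $n-1$ continuous functions cannot separate an open set of $n$-tuples of semi-axes.

**2.** Theorem 2.1 gives uniqueness only. We do not describe which polynomials are Minkowski polynomials of ellipsoids.

**3.** For general solid convex sets, the results of [3] and [4] leave open whether all roots of $M_K$ lie in the left half-plane when $n=10$ or $n=11$. The examples of [5] in these dimensions use a second body other than the ball. Our methods do not decide this question.
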